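# Mobility, oligarchy and history dependence in a growth model with positional concerns

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the long-run distribution of wealth in a closed economy with positional concerns, non-negative bequests and random, heritable ability. For a given strength of envy, the economy converges from every initial distribution to a unique steady state. One number $M$, computed from the behaviour of a single dynasty, decides its form. If $M>1$, wealth stays dispersed and convergence is geometric. If $M<1$, a vanishing fraction of dynasties comes to own exactly the share $1-M$ of all wealth. No two-class equilibrium of the riskless model survives. When envy responds to inequality, history matters again. If the response is gradual, a one-dimensional map determines the long-run outcomes, the tipping points and the effect of a temporary tax reform.

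**JEL classification** C62, D31, E21, H31

# 1 Introduction

Economists have long asked whether a market economy forgets its initial distribution of wealth. One tradition says that it does not: the rich save more than the poor, and early differences harden into classes. Another says that luck eventually mixes all families. The first usually leaves out risk, while the second often holds prices fixed.

Borissov and Hashimzade (2021), hereafter BH, give a sharp version of the first answer. In their model envy discourages saving by the poor, and inequality strengthens envy. Below a threshold of envy the economy becomes egalitarian. Above it, the initially richest dynasties acquire all the capital, and a temporary fiscal intervention can change the outcome for good. However, no family in that model ever overtakes another.

In this paper we bring the two traditions together. Ability is random and may be heritable, prices clear markets, and the bequest motive belongs to a class that contains that of BH. We obtain three results.

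The main one, Theorem 1, describes the global dynamics at a given strength of envy. The initial distribution is always forgotten, but mobility need not prevent extreme concentration. Once envy is strong enough relative to earnings risk, ordinary families do not hold the whole capital stock in the long run. The remainder passes to an ever smaller group, which we call an oligarchy, and we compute its share exactly. For the preferences of BH the theorem holds however small the risk is. It needs no restriction on the initial distribution and no bound on the strength of price feedback.

Theorem 2 lets envy adjust gradually to inequality and reduces the global dynamics to a scalar map. Theorem 3 treats immediate adjustment, as in BH. It shows that their threshold survives small risk, although the outcome above it is complete concentration rather than two classes. In this class of economies, therefore, history dependence survives mobility only if the positional concern is endogenous.

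# 2 Related Literature

Two-class steady states under convex saving go back to Stiglitz (1969), Schlicht (1975) and Bourguignon (1981). Borissov (2016) derives them from a fixed degree of envy, and Genicot and Ray (2017) obtain polarisation from aspirations. These results concern economies without idiosyncratic risk. Alvarez-Cuadrado and Long (2012) combine envy with random ability and study the stationary distribution generated by linear bequest rules.

The case for ergodicity is made by Becker and Tomes (1979) and Loury (1981). Its standard tool is the monotone mixing theorem of Hopenhayn and Prescott (1992), recently sharpened by Kamihigashi, Ma and Stachurski (2026). That theorem concerns a fixed transition law on a compact space. In a closed economy the law depends on the current distribution. Steady states can then be multiple despite mobility (Piketty, 1997), and paths can fail to converge (Mookherjee and Napel, 2007). Light (2026) studies invariant distributions of such nonlinear Markov chains.

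The closest economic antecedent of our oligarchy is Michau, Ono and Schlegl (2023), where a preference for wealth leads to extreme inequality. The preprint arXiv:2612.29086 finds complete concentration in an estimated bequest model with exogenous returns. The two regimes of Theorem 1 are stochastic counterparts of those of Pasinetti (1962) and Samuelson and Modigliani (1966), without a class of capitalists given in advance. In physics the phenomenon is called condensation (Bouchaud and Mézard, 2000). Its mathematical prototype is the loss of mass above a critical density in Ball, Carr and Penrose (1986), whose proof uses a free energy that we do not have here. We know of no earlier theorem that proves global convergence on both sides of such a transition in a market-clearing economy with earnings risk.

Two devices in the proofs are borrowed. One is the backward construction of Loynes (1962). The other is the link between monotonicity, conservation and $L^1$ contraction in Crandall and Tartar (1980).

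# 3 The Model

## 3.1 Firms and government

Production and taxation follow BH. Aggregate labour is one, output is $k_t^\alpha$ with $0<\alpha<1$, and capital depreciates fully. Hence $1+r_t=\alpha k_t^{\alpha-1}$ and $w_t=(1-\alpha)k_t^\alpha$.

The government consumes the share $\phi$ of output. It taxes wages at the rate $\tau^w<1$ and gross capital income at the rate $\tau^s<1$, with $\alpha\tau^s+(1-\alpha)\tau^w=\phi$. The tax mix is summarised by

$$\eta:=\frac{(1-\alpha)(1-\tau^w)}{\alpha(1-\tau^s)}.$$

A higher $\eta$ shifts the burden from labour to capital.

## 3.2 Households

There is a unit mass of dynasties, and each generation lives for one period. A dynasty's ability $e_t$ follows a stationary Markov chain with mean one on a finite set of at least two positive numbers. All transition probabilities are at least $p>0$. Shocks are independent across dynasties, and we identify population averages with expectations.

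Let $x$ be a household's inheritance divided by $k_t$, and $x'\ge0$ its bequest divided by $k_{t+1}$. Measure consumption in units of $(1-\phi)k_t^\alpha/(1+\eta)$, and let $q_t$ be $k_{t+1}$ in these units. The budget constraint is $c+q_tx'=x+\eta e$, so average consumption is $\bar c_t=1+\eta-q_t$. The household maximises

$$\ln\big(c+\gamma_t[c-\bar c_t]\big)+v(x',e),$$

where $\gamma_t$ is the strength of envy. The leading examples are

$$v(x,e)=\delta\ln(x+\eta), \tag{1}$$

$$v(x,e)=\delta\,E[\ln(x+\eta e_{t+1})\mid e_t=e]. \tag{2}$$

Up to a constant, (1) is the utility function of BH, with the heir's labour valued at the average wage. In (2) the parent takes account of the heir's earnings risk.

**Assumption 1.** The function $v$ is continuously differentiable in $x\ge0$, with $v_x>0$. The function $h:=1/v_x$ is concave in $x$. For some $\delta>0$ and every $e$, the difference $h(x,e)-x/\delta$ has a finite limit $h_\infty(e)$ as $x\to\infty$.

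Both examples qualify, since in (2) $\delta h$ is a harmonic mean. Put $\theta:=\delta/(1+\delta)$, $z:=\gamma/(1+\gamma)$ and

$$a(e):=\eta e-z(1+\eta),\qquad b_0(e):=\theta\big(h(0,e)-z\big),\qquad b(e):=\theta\big(h_\infty(e)-z\big).$$

Write $\bar a$ and $\bar b$ for the means of $a$ and $b$.

**Assumption 2.** Envy lies in a compact interval $I\subset\mathbb R_+$, on which $a(e)>0$ and $b_0(e)>0$ for every $e$.

The first inequality ensures that everyone can afford the reference consumption. The second makes bequests a luxury.

Let $\lambda_t:=\theta/q_t=\theta(1-\tau^s)(1+r_t)k_t/k_{t+1}$. This is the growth factor of a very large fortune relative to aggregate capital. At an interior optimum,

$$\theta\big(x'+h(x',e)-z\big)=\lambda_t\big(x+a(e)\big). \tag{3}$$

The left side is concave in $x'$, with slope at least one. Let $S(\cdot,e)$ be its inverse, extended by zero on $[0,b_0(e)]$. The optimal bequest is then

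$$x_{t+1}=S\big(\lambda_t(x_t+a(e_t)),e_t\big). \tag{4}$$

The function $S(\cdot,e)$ is convex, non-decreasing and 1-Lipschitz, and

$$(y-b(e))^+\le S(y,e)\le(y-b_0(e))^+ .$$

The difference $\Psi(y,e):=y-S(y,e)$ is non-decreasing in $y$ and rises from $0$ to $b(e)$. Under (1), $S(y,e)=(y-b)^+$ with $b=(1-\theta)\eta-\theta z$.

# 4 Equilibria

## 4.1 Existence and uniqueness

The distributional state is the joint law $\mu$ of $(x,e)$. Along an equilibrium path $Ex=1$, but wealth can escape to infinity in the limit. We therefore work on the set $\mathcal P$ of laws that have the stationary ability marginal and $Ex\le1$. This set is compact under weak convergence, and we fix a metric for that topology.

The missing share $D(\mu):=1-Ex$ belongs to the *oligarchy*, a negligible set of infinitely rich dynasties. The capital market clears when $F(\lambda,\mu)=1$, where

$$F(\lambda,\mu):=E\,S(\lambda(x+a),e)+\lambda D(\mu)=\lambda(1+\bar a)-E\,\Psi(\lambda(x+a),e). \tag{5}$$

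For $D=0$ this says simply that $Ex'=1$.

**Proposition 1.** *For every $\gamma\in I$ and $\mu\in\mathcal P$ there is a unique market-clearing $\lambda$, and*

$$\frac1{1+\bar a}\le\lambda\le\frac{1+\bar b}{1+\bar a}.$$

*The law $T_\gamma\mu$ of next period's state lies in $\mathcal P$ and is continuous in $(\gamma,\mu)$. Moreover,*

$$D_{t+1}=\lambda_tD_t,\qquad k_{t+1}=\frac{(1-\phi)\theta}{(1+\eta)\lambda_t}\,k_t^\alpha. \tag{6}$$

All proofs are in the Appendix. By (6), an economy that starts with $D=0$ has $D=0$ at every finite date.

Let $L_\mu(\beta)$ be the integral over $[0,\beta]$ of the quantile function of $x$. For $\beta<1$, this Lorenz curve is continuous in $\mu\in\mathcal P$. So is the Gini coefficient $G(\mu):=1-2\int_0^1L_\mu$.

## 4.2 Steady state

Fix $\gamma$ and $\lambda\le1$. Give a dynasty zero wealth at date $j$ and apply (4) with this constant $\lambda$. As $j\to-\infty$, its wealth at date $t$ increases to a limit $X_t(\lambda)\in[0,\infty]$, which is stationary in $t$. Define

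$$M(\lambda):=EX_t(\lambda),\qquad M:=M(1).$$

Thus $M$ is the share of capital that ordinary dynasties hold when large fortunes just keep pace with the economy.

**Assumption 3.** For every $\gamma\in I$ with $M<1$, either $v$ is given by (1), or there are abilities $e^+$ and $e^-$ with $a(e^+)>b(e^+)$ and $a(e^-)<b_0(e^-)$.

The inequalities say that a run of good luck can build a fortune and a run of bad luck can exhaust one. Nothing is required when $M\ge1$, or for the preferences of BH. Assumptions 1–3 hold from now on.

**Proposition 2.** *1) If $M>1$, there is a unique $\lambda^*<1$ with $M(\lambda^*)=1$. If $M\le1$, put $\lambda^*:=1$.*

*2) In both cases the law $\pi_\gamma$ of $(X_t(\lambda^*),e_t)$ is a fixed point of $T_\gamma$, with market-clearing value $\lambda^*$ and $D(\pi_\gamma)=(1-M)^+$.*

## 4.3 Equilibrium dynamics of wealth distribution

**Theorem 1.** *Let $\gamma$ be constant. Then $\pi_\gamma$ is the only fixed point of $T_\gamma$, and $T_\gamma^t\mu\to\pi_\gamma$ uniformly over $\mu\in\mathcal P$. On every equilibrium path $\lambda_t\to\lambda^*$ and*

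$$k_t\to\left[\frac{(1-\phi)\theta}{(1+\eta)\lambda^*}\right]^{1/(1-\alpha)}.$$

*Moreover:*

*1) If $M>1$, the 1-Wasserstein distance between the date-$t$ wealth distribution and its limit is at most $2(\lambda^*)^t$.*

*2) If $M\le1$, then*

$$\lim_{\beta\downarrow0}\ \lim_{t\to\infty}\ \{\text{share of wealth held by the richest fraction }\beta\}=1-M .$$

The second part applies even when all dynasties start with equal wealth. It is also the harder part. When $M<1$, the excess wealth is repeatedly lost by unlucky heirs and rebuilt by others, and one has to exclude recurrent waves of concentration and dispersal.

We now make envy endogenous. Let $\Gamma:\mathcal P\to I$ be continuous, for instance an increasing continuous function of $G$. Suppose that $\mu_{t+1}=T_{\gamma_t}\mu_t$ and

$$\gamma_{t+1}=\gamma_t+\varepsilon_t\big(\Gamma(\mu_{t+1})-\gamma_t\big),\qquad 0<\varepsilon_t\le1,\qquad \sum_t\varepsilon_t=\infty .$$

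The timing of BH is $\varepsilon_t=1$, while $\varepsilon_t=1/(t+2)$ makes envy an average over all past experience. Put

$$\Phi(\gamma):=\Gamma(\pi_\gamma).$$

By Theorem 1, the steady states are exactly the pairs $(\hat\gamma,\pi_{\hat\gamma})$ with $\Phi(\hat\gamma)=\hat\gamma$.

**Theorem 2.** *Suppose that $\Phi(\gamma)-\gamma$ has finitely many zeros and changes sign at each zero in the interior of $I$.*

*1) For every $\kappa>0$ there is $\bar\varepsilon>0$ with the following property. If $\varepsilon_t\le\bar\varepsilon$ for all $t$, then every path $(\gamma_t,\mu_t)$ eventually stays within $\kappa$ of one steady state. If $\gamma_0$ is at least $\kappa$ away from every zero, the selected zero is the first one met on moving from $\gamma_0$ in the direction of $\Phi(\gamma_0)-\gamma_0$.*

*2) If $\varepsilon_t\to0$, every path converges to a steady state.*

For immediate adjustment we give explicit conditions. Under (1), the upper bound in Proposition 1 equals

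$$\bar\lambda(\gamma):=1+\frac{\gamma-\gamma^*}{1+\delta},\qquad \gamma^*:=\frac{\delta\eta}{1+\eta},$$

where $\gamma^*$ is the threshold found by BH. Let $G_e$ be the Gini coefficient of ability and $e_{\max}$ the highest ability.

**Theorem 3.** *Let $v$ be given by (1) and $\gamma_t=\Gamma(\mu_t)$. Let abilities be independent over time and of initial wealth, and let $D_0=0$.*

*1) Suppose that $\Gamma$ does not fall when inequality rises in the Lorenz order, and that*

$$\bar\lambda(\gamma_0)\,[1-\eta(e_{\max}-1)]\ge1 .$$

*Then inequality weakly rises in that order at every date, and the share of the richest fraction $\beta$ tends to one for every $\beta>0$.*

*2) Suppose that $\Gamma=\tilde\Gamma\circ G$ with $\tilde\Gamma$ non-decreasing. Suppose also that, for some $g\ge G(\mu_0)$, the number $\hat\lambda:=\bar\lambda(\tilde\Gamma(g))$ satisfies $\hat\lambda(g+\eta G_e)\le g$. Then $\hat\lambda<1$, no oligarchy forms, and*

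$$\limsup_t G(\mu_t)\le\frac{\hat\lambda\eta G_e}{1-\hat\lambda}.$$

Suppose envy increases with the Gini coefficient, and fix the initial wealth distribution. Once the range of abilities is small enough, part 1 applies if $\gamma_0>\gamma^*$ and part 2 applies if $\gamma_0<\gamma^*$.

# 5 Discussion

## 5.1 Concentration and path dependence

Under (1), the process $X(1)$ is a reflected walk, and

$$M=E\sup_{n\ge0}\sum_{i=1}^n\big[\eta(e_{-i}-1)-d\big],\qquad d:=\frac{(1+\eta)(\gamma-\gamma^*)}{(1+\delta)(1+\gamma)}.$$

So $M$ is finite exactly when $\gamma>\gamma^*$. With independent abilities and $d>0$, Kingman's (1962) bound for a reflected random walk gives $M\le\eta^2\operatorname{Var}(e)/(2d)$. The oligarchy then owns at least $1-\eta^2\operatorname{Var}(e)/(2d)$ of all wealth. It owns everything when $\eta(e_{\max}-1)\le d$, so small risk leads to greater concentration than the two-class states of BH.

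For an example, take $\eta=2$, $\delta=1/4$ and $\gamma=1/5$. Let abilities be independent, equal to $6/5$ with probability $2/5$ and to $13/15$ otherwise. The walk has steps $\pm1/3$, its stationary law is geometric, and $M=2/3$. From any initial distribution, a vanishing fraction of families ends up with one third of the capital.

With fixed envy, no redistribution of initial wealth affects the limit. With gradually adjusting envy, the tipping points are the values at which $\Phi$ crosses the diagonal from below.

## 5.2 The role of fiscal policy

A permanent shift of taxation towards capital shrinks the oligarchy. Under (1) or (2), put $\tilde x=x/\eta$ and note that $\tilde h(\tilde x,e):=h(\eta\tilde x,e)/\eta$ does not depend on $\eta$. At $\lambda=1$, equation (3) becomes

$$\tilde x'+\tilde h(\tilde x',e)=\frac{\tilde x+e-z}{\theta}-\frac{z}{\delta\eta}.$$

It follows that $M$ is non-increasing in $\gamma$ and $M/\eta$ is non-decreasing in $\eta$. For given envy, an oligarchy therefore forms exactly when $\eta$ is below a critical value, which may lie outside the feasible range.

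In an oligarchic steady state $\theta(1-\tau^s)(1+r)=1$. This is the Cambridge equation, with $\theta$ as the saving rate of the very rich. At given taxes, all oligarchic steady states have the same capital stock, and every steady state with $M>1$ has a larger one. Greater concentration within the oligarchic regime costs no further output.

A temporary reform has no lasting effect when envy is fixed. With gradual adjustment it can have one. Write $\Phi_\eta$ to show the dependence on policy. Let $\gamma_L<\gamma_U$ be consecutive fixed points of $\Phi_\eta$, with $\Phi_\eta(\gamma)<\gamma$ between them, and let $\gamma_0>\gamma_U$. Consider a temporary switch to a mix $\eta'$ that also satisfies our assumptions. For sufficiently slow adjustment there are two conclusions.

- If $\Phi_{\eta'}(\gamma)<\gamma$ throughout $[\gamma_U,\gamma_0]$, then keeping $\eta'$ until envy enters $(\gamma_L,\gamma_U)$ by a fixed margin, and then restoring $\eta$, brings the economy close to $\gamma_L$ permanently.
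- If both $\Phi_\eta$ and $\Phi_{\eta'}$ lie above the diagonal at some point of $(\gamma_U,\gamma_0)$, the switch fails however long it lasts.

Both follow from estimate (7) in the Appendix. That estimate applies a fixed number of periods after each change of policy, during which envy barely moves.

# 6 Conclusion

At a fixed strength of envy, mobility removes history dependence but does not remove extreme inequality. The economy has one long-run distribution, in which the share $(1-M)^+$ of wealth belongs to a vanishing minority. The feedback from inequality to envy proposed by BH restores the influence of history, and with it the power of temporary policy.

We have not proved convergence of every path when envy adjusts immediately; Theorem 3 covers two explicit regions. We also give no rate of convergence in the oligarchic case. The analysis relies on a Cobb–Douglas technology, logarithmic utility of consumption and a return on capital common to all households.

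# Appendix

Write $a_t=a(e_t)$, $S_t=S(\cdot,e_t)$, $\Psi_t=\Psi(\cdot,e_t)$, $X_t=X_t(1)$ and $b_{\max}=\max_e b(e)$. The letters $C$ and $c$ denote positive constants that depend only on the parameters.

**Proof of Proposition 1.** By the first expression in (5), $F$ is convex and non-decreasing in $\lambda$, and vanishes at zero. By the second, it lies between $\lambda(1+\bar a)-\bar b$ and $\lambda(1+\bar a)$. This gives a unique root and the stated bounds, which also imply $\bar c>0$. Since $\Psi$ is bounded and continuous, $F$ is continuous in $(\lambda,\gamma,\mu)$. Hence so are the root and $T_\gamma$. Finally, $Ex'=1-\lambda D\le1$, and the equation for capital restates the definition of $\lambda_t$. □

**Proof of Proposition 2.** For $\lambda<1$, the map $x\mapsto S_t(\lambda(x+a_t))$ is a contraction with modulus $\lambda$, and $X_t(\lambda)\le\lambda\max_e a(e)/(1-\lambda)$. The backward iterates thus converge uniformly on compact subsets of $(0,1)$. So $M(\cdot)$ is continuous there, with $M(0+)=0$. The iterates are continuous and non-decreasing in $\lambda$, so monotone convergence gives $M(1-)=M$.

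Convexity and $S_t(0)=0$ give $S_t(sy)\le sS_t(y)$ for $s\le1$. Together with the monotonicity of $X_t(\cdot)$, this yields

$$M(\lambda')\le(\lambda'/\lambda)\,M(\lambda)\qquad(\lambda'<\lambda\le1).$$

Part 1 follows. In both cases $F(\lambda^*,\pi_\gamma)=M(\lambda^*)+\lambda^*(1-M(\lambda^*))=1$, which proves part 2. □

Until the proof of Theorem 2, $\gamma$ is fixed. A *complete path* is a sequence $(\mu_t)_{t\in\mathbb Z}$ in $\mathcal P$ with $\mu_{t+1}=T_\gamma\mu_t$. By Kolmogorov's extension theorem, it is the sequence of marginals of a Markov process $(x_t,e_t)_{t\in\mathbb Z}$ that obeys (4). We show that the only complete path is constant.

**Lemma 1.** *1) If $M>1$, then on any path starting at date $0$ we have $E|x_t-X_t(\lambda^*)|\le2(\lambda^*)^t$, where both processes are driven by the same abilities.*

*2) If $M\le1$, then on any complete path $\lambda_t\ge1$ and $x_t\ge X_t$.*

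**Proof.** 1) Write $X^*=X(\lambda^*)$, and take $x_0$ independent of all other abilities given $e_0$. Since $EX_t^*=1$,

$$\Delta_t:=E(X_t^*-x_t)^+=E(x_t-X_t^*)^++D_t .$$

If $\lambda_t\ge\lambda^*$, then $(X^*_{t+1}-x_{t+1})^+\le\lambda^*(X_t^*-x_t)^+$, because $S_t$ is non-decreasing and 1-Lipschitz. If $\lambda_t<\lambda^*$, then likewise $(x_{t+1}-X^*_{t+1})^+\le\lambda_t(x_t-X_t^*)^+$, while $D_{t+1}=\lambda_tD_t$. In either case $\Delta_{t+1}\le\lambda^*\Delta_t$. Now use $\Delta_0\le1$ and $E|x_t-X_t^*|\le2\Delta_t$.

2) Let $\lambda_-=\inf_t\lambda_t>0$, and suppose that $\lambda_-<1$. By monotonicity, $x_t\ge X_t(\lambda_-)$. Let $\mu^-$ be the law of $(X_t(\lambda_-),e_t)$. Its mean wealth is $M(\lambda_-)\le\lambda_-M<1$. The second expression in (5) gives $1=F(\lambda_t,\mu_t)\le F(\lambda_t,\mu^-)$ for all $t$. Therefore

$$1\le F(\lambda_-,\mu^-)=M(\lambda_-)+\lambda_-\big(1-M(\lambda_-)\big)<1,$$

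a contradiction. Hence $\lambda_t\ge1$, and monotonicity gives $x_t\ge X_t$. □

In Lemmas 2–4 we assume $M<1$.

**Lemma 2.** *There is $\chi>0$ such that the chain $y_{t+1}=S_t(y_t+a_t+\chi)$ has two properties.*

*1) From any $y$ and any ability, the expected time to reach zero is at most $C(1+y)$.*

*2) Its stationary version $\bar Y$, started from zero at $-\infty$, has finite moments of all orders and almost surely vanishes at arbitrarily early dates.*

**Proof.** Stationarity of $X$ and $M<\infty$ give $\bar a=E\Psi_t(X_t+a_t)\le\bar b$. Under (1), $b_0=b=\bar b$, so the lowest ability satisfies $a<b_0$. Thus an ability $e^-$ as in Assumption 3 exists in all cases.

A long enough run of $e^-$ takes $X$ to zero. With positive probability, then, $X_t=0$ and $e_t=e^-$. On that event $\Psi_t(X_t+a_t)=a(e^-)<b(e^-)$. Hence $\bar a<\bar b$.

Choose $K$ large and $\chi$ small so that $a(e^-)+\chi<b_0(e^-)$ and $\zeta_t:=a_t+\chi-\Psi_t(K)$ has negative mean. We have $y_{t+1}\le\max\{K,y_t+\zeta_t\}$. So $(y_t-K)^+$ is dominated by the reflected walk $U_{t+1}=(U_t+\zeta_t)^+$.

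For a finite irreducible chain, the probability that a sum of $n$ terms $\zeta_t$ exceeds its mean by a fixed multiple of $n$ decays exponentially. Hence $U$ reaches zero in expected time at most $C(1+U_0)$, and its stationary version has an exponential tail.

Whenever $y_t\le K$, a run of $e^-$ of fixed length takes $y$ to zero. The run has probability bounded away from zero, and a failed attempt leaves $y$ bounded by a constant. This proves part 1 and shows that $P(\bar Y_t=0)>0$. Ergodicity completes part 2. □

Call $n$ consecutive dates a *calm run* if $\lambda_t\le1+n^{-2}$ at each of them.

**Lemma 3.** *On any complete path:*

*1) there is $C$ such that $P(x_t>0\text{ for all }j\le t\le j+Cn^6)\le C/n$ for all $j$ and $n$;*

*2) for every $n$, calm runs of length $n$ occur at arbitrarily early dates.*

**Proof.** Recall that $\lambda_t\ge1$. A *block* is a set of $W:=n(n^2+1)$ consecutive dates. It is *slow* if the product of its $\lambda_t$ is at most $2$. In a slow block $\sum(\lambda_t-1)\le1$, so at most $n^2$ dates have $\lambda_t>1+n^{-2}$. Every slow block therefore contains a calm run of length $n$.

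*Step 1: calm runs.* Let such a run start at $s$. If $x_s\le n$, then $x_t+a_t\le Cn$ throughout the run. For large $n$ this gives $(\lambda_t-1)(x_t+a_t)\le\chi$, so $x$ is dominated by the chain of Lemma 2 started at $x_s$. Since $Ex_s\le1$, Markov's inequality gives

$$P(x_t>0\text{ for all }s\le t\le s+n)\le\frac1n+\frac{C(1+Ex_s)}n\le\frac Cn .$$

Small $n$ are covered by enlarging $C$.

*Step 2: both claims when $\rho:=a(e^+)-b(e^+)>0$.* Suppose that $\ell$ consecutive blocks starting at $s$ all fail to be slow. Let $N=\lceil(2Wb_{\max}+1)/\rho\rceil$. With probability at least $p^N$, ability equals $e^+$ at the $N$ dates before $s$. On this event $x_s\ge2Wb_{\max}+1$.

Put $m_t=(\lambda_s\cdots\lambda_{t-1})^{-1}$. Then $m_{t+1}x_{t+1}\ge m_tx_t-b_{\max}m_{t+1}$, and the $m_{t+1}$ sum to at most $2W$ over the $\ell$ blocks. So on the same event $x_{s+\ell W}\ge2^\ell$. Mean wealth is at most one, whence $p^N2^\ell\le1$ and $\ell\le CW$.

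Thus any $CW^2$ consecutive dates contain a slow block. This proves claim 2 and, with Step 1, claim 1.

In the remaining steps $v$ is given by (1), and $a^+:=a(e_{\max})$.

*Step 3: claim 1.* Consider the dates $j+1,\dots,j+W$, followed by $W$ blocks, and let $J$ be the next date. If one of these blocks is slow, Step 1 applies.

Otherwise, let $A$ be the event that $x_s>0$ for all $s\in[j,J]$, and fix $t\in(j,j+W]$. On $A\cap\{e_t\ne e_{\max}\}$, replace $e_t$ by $e_{\max}$, keeping $x_j$ and all other abilities unchanged. The recursion is linear on $A$, so this raises $x_J$ by at least $c\,\lambda_t\cdots\lambda_{J-1}\ge c\,2^W$.

Given $(x_j,e_j)$, the replacement multiplies the probability of an ability sequence by at least $p^2$. The number of sequences with the same image is at most the number of abilities. Hence

$$1\ge Ex_J\ge c\,2^W\,P(A,\ e_t\ne e_{\max}).$$

Summing over $t$ gives $P(A)\le(1-p)^W+CW2^{-W}\le C/n$.

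*Step 4: claim 2.* If the claim fails for some $n$, no block before some date is slow. Shift the path backwards and take a limit, using compactness and Proposition 1. This gives a complete path on which every block has product at least $2$.

On that path put $m_t=(\lambda_0\cdots\lambda_{t-1})^{-1}$ for $t\ge0$. Then $m_t\to0$ and $\sum_{s\ge t}m_s\le2Wm_t$. Since $D_t=D_0/m_t\le1$, we have $D_0=0$ and $Ex_t=1$. Define

$$V_t:=\sum_{s\ge t}(b\,m_{s+1}-a^+m_s),\qquad\text{so that}\qquad |V_t|\le CWm_t .$$

We claim that $m_tx_t\le V_t$ almost surely. If not, then for some $\kappa>0$ the event $m_tx_t>V_t+\kappa$ has positive probability. It keeps positive probability when followed by $N$ dates of ability $e_{\max}$. For all $l\ge t+N$ we then have

$$m_lx_l\ge m_tx_t+\sum_{s=t}^{l-1}(m_sa_s-b\,m_{s+1})\ge\kappa-CWm_{t+N}.$$

For large $N$ the right side exceeds $\kappa/2$. This contradicts $E\,m_lx_l=m_l\to0$.

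It follows that $x_t\le CW$ and $V_t\ge m_t>0$. Since $V_t\to0$, there are infinitely many dates $t$ with $V_t=\min_{0\le s\le t}V_s$. The shortfall $Z_t:=V_t-m_tx_t$ satisfies

$$Z_{t+1}=\min\{V_{t+1},\,Z_t+m_t(a^+-a_t)\}\ge\min\{V_{t+1},Z_t\}.$$

At any of those dates, a dynasty with $x_s=0$ for some $s\in[0,t]$ therefore has $Z_t\ge V_t$, that is, $x_t=0$. Along those dates,

$$1=Ex_t\le CW\,P(x_s>0\text{ for all }0\le s\le t).$$

By claim 1 the right side tends to zero, a contradiction. □

**Lemma 4.** *On any complete path, $\lambda_t=1$ and $x_t=X_t$ for all $t$.*

**Proof.** For $u>0$, let $Y$ be the stationary process, started from zero at $-\infty$, with

$$Y_{t+1}=S_t(Y_t+a_t+\omega_t),\qquad \omega_t:=\min\{u(Y_t+a_t),\chi\}.$$

Then $X\le Y\le\bar Y$. All three processes vanish at the last date before $t$ at which $\bar Y$ does. Hence $Y_t\to X_t$ almost surely as $u\to0$, and $EY_t\to M$ by dominated convergence. Stationarity gives

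$$E\Psi_t(Y_t+a_t+\omega_t)=\bar a+E\omega_t\le\bar a+u(EY_t+\bar a).$$

Let $n=\lceil u^{-2}\rceil$ and $N=\lceil Cn^6\rceil$, with $C\ge1$ as in Lemma 3. Suppose that $\lambda_s\le1+u$ for $t-N\le s<t$. Let $B$ be the event that both of the following hold:

- $x_s=0$ for some $s\in[t-N,t]$;
- $u(\bar Y_s+a_s)\le\chi$ for all $s\in[t-N,t]$.

Since $N=O(u^{-12})$ and $\bar Y$ has a finite fourteenth moment, Lemma 3 gives

$$P(B^c)\le C/n+(N+1)\,P(\bar Y_0+a_0>\chi/u)=O(u^2).$$

On $B$, the process $Y$ follows (4) with $\lambda=1+u$ throughout the window. It is at least as large as $x$ when $x$ vanishes, so $x_t\le Y_t$. As $0\le\Psi\le b_{\max}$, equation (5) yields

$$\begin{aligned}F(1+u,\mu_t)&\ge(1+u)(1+\bar a)-E\Psi_t(Y_t+a_t+\omega_t)-b_{\max}P(B^c)\\&\ge1+u(1-EY_t)-O(u^2).\end{aligned}$$

Because $EY_t\to M<1$, the right side exceeds one for all small $u$, uniformly in $t$. Thus $\lambda_t<1+u$.

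By induction, once $\lambda\le1+u$ has held for $N$ consecutive dates, it holds for ever. Since $N^{-2}\le u$, Lemma 3 supplies such dates arbitrarily early. So $\lambda_t\le1+u$ for every $t$. Letting $u\to0$ gives $\lambda_t=1$.

Finally, by Lemma 3, $x$ almost surely vanishes at arbitrarily early dates. At such a date $X$ also vanishes, since $X\le x$, and the two coincide afterwards. □

**Proof of Theorem 1.** The constant path $\pi_\gamma$ is the only complete path. For $M>1$ this follows from part 1 of Lemma 1, applied from arbitrarily early dates. For $M=1$ it follows from $x_t\ge X_t$ and $Ex_t\le1=EX_t$. For $M<1$ it is Lemma 4. In particular, the fixed point is unique.

Suppose convergence were not uniform. Then there would be $\mu^i\in\mathcal P$ and $t_i\to\infty$ with $T_\gamma^{t_i}\mu^i$ bounded away from $\pi_\gamma$. By compactness and continuity, a diagonal subsequence of $(T_\gamma^{t_i+s}\mu^i)_s$ would converge to a complete path with $\mu_0\ne\pi_\gamma$. This is impossible.

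Convergence of $\lambda_t$ follows by continuity, and that of $k_t$ from (6). Part 1 is contained in Lemma 1. For part 2, the share of the richest fraction $\beta$ is $1-L_{\mu_t}(1-\beta)$. It converges to $1-L_{\pi_\gamma}(1-\beta)$, which tends to $1-M$ as $\beta\downarrow0$. □

**Proof of Theorem 2.** As the unique fixed point of a jointly continuous map on a compact set, $\pi_\gamma$ is continuous in $\gamma$. So $\Phi$ is continuous.

The diagonal argument above also gives a tracking property. For every tolerance there are $N$ and $\rho>0$ such that $\mu_{t+1}$ is within that tolerance of $\pi_{\gamma_t}$ whenever $|\gamma_s-\gamma_t|\le\rho$ for $t-N\le s\le t$. Otherwise, letting $N\to\infty$ and $\rho\to0$ would produce a complete path of some $T_\gamma$ other than $\pi_\gamma$.

Consequently, for every $\sigma>0$ there are $N$ and $\bar\varepsilon$ such that, if all $\varepsilon_t\le\bar\varepsilon$,

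$$\left|\frac{\gamma_{t+1}-\gamma_t}{\varepsilon_t}-\big(\Phi(\gamma_t)-\gamma_t\big)\right|\le\sigma\qquad(t\ge N). \tag{7}$$

Surround the zeros of $\Phi(\gamma)-\gamma$ by small, separated intervals. Choose $\sigma$ so that $|\Phi(\gamma)-\gamma|\ge2\sigma$ in the gaps between them. Reduce $\bar\varepsilon$ so that $N$ steps are much shorter than any interval or gap.

From date $N$ on, $\gamma_t$ moves in each gap only in the direction of $\Phi(\gamma)-\gamma$, and by at least $\sigma\varepsilon_t$ per step. It therefore leaves any gap in finite time and cannot cross it in the opposite direction. So it eventually stays near one zero, and tracking keeps $\mu_t$ near the corresponding steady state.

If $\gamma_0$ is at least $\kappa$ from every zero, then $\gamma_N$ lies in the same gap as $\gamma_0$. The path moves to the next zero in the indicated direction. It cannot pass that zero, because beyond it either the drift reverses or $I$ ends. This proves part 1. For part 2, apply part 1 from late dates with arbitrarily small $\kappa$. □

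**Proof of Theorem 3.** Independence implies that $x_t$ is independent of $e_t$ at every date.

1) Suppose $\gamma_t\ge\gamma_0$, and write $\bar\lambda=\bar\lambda(\gamma_t)$ and $a^+=a(e_{\max})$. Since $\bar\lambda(1+\bar a)=1+b$ and $\bar\lambda(\cdot)$ is increasing, the hypothesis gives

$$\lambda_ta^+\le\bar\lambda a^+=1+b-\bar\lambda[1-\eta(e_{\max}-1)]\le b .$$

So the convex, non-decreasing function $f(x):=E[x_{t+1}\mid x_t=x]$ satisfies $f(0)=0$. Hence $f(x)-x$ changes sign at most once, from negative to positive.

As $Ef(x_t)=Ex_t$, this single crossing makes $f(x_t)$ weakly more unequal than $x_t$ in the Lorenz order. By Jensen's inequality, $x_{t+1}$ is weakly more unequal still. Thus $\gamma_{t+1}\ge\gamma_t$.

By induction, $\gamma_t$ increases to a limit $\gamma_\infty$, and tracking gives $\mu_t\to\pi_{\gamma_\infty}$. At $\gamma_\infty$ we have $\bar\lambda\ge1$, so $a^+\le b$. Therefore $X=0$ and $M=0$.

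2) The hypothesis forces $\hat\lambda<1$, because $G_e>0$. With mean wealth equal to one, $G(\mu_t)=\frac12E|x_t-\tilde x_t|$ for an independent copy $\tilde x_t$. If $G(\mu_t)\le g$, then $\lambda_t\le\hat\lambda$, and the Lipschitz property of (4) gives

$$G(\mu_{t+1})\le\hat\lambda\big(G(\mu_t)+\eta G_e\big)\le g .$$

Induction yields the stated bound. Also $x_t\le\hat\lambda^tx_0+\eta e_{\max}/(1-\hat\lambda)$. So the $x_t$ are uniformly integrable, and every limit point of $\mu_t$ has $D=0$. □

# References

Alvarez-Cuadrado, F., Long, N. V. (2012) Envy and inequality. *Scandinavian Journal of Economics*, 114, 949–973.

arXiv:2612.29086 (2026) The estimated Benhabib–Bisin–Luo model has no stationary wealth distribution. Preprint.

Ball, J. M., Carr, J., Penrose, O. (1986) The Becker–Döring cluster equations: basic properties and asymptotic behaviour of solutions. *Communications in Mathematical Physics*, 104, 657–692.

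Becker, G. S., Tomes, N. (1979) An equilibrium theory of the distribution of income and intergenerational mobility. *Journal of Political Economy*, 87, 1153–1189.

Borissov, K. (2016) The rich and the poor in a simple model of growth and distribution. *Macroeconomic Dynamics*, 20, 1934–1952.

Borissov, K., Hashimzade, N. (2021) Fiscal policy and inequality in a model with endogenous positional concerns. arXiv preprint.

Bouchaud, J.-P., Mézard, M. (2000) Wealth condensation in a simple model of economy. *Physica A*, 282, 536–545.

Bourguignon, F. (1981) Pareto superiority of unegalitarian equilibria in Stiglitz' model of wealth distribution with convex saving function. *Econometrica*, 49, 1469–1475.

Crandall, M. G., Tartar, L. (1980) Some relations between nonexpansive and order preserving mappings. *Proceedings of the American Mathematical Society*, 78, 385–390.

Genicot, G., Ray, D. (2017) Aspirations and inequality. *Econometrica*, 85, 489–519.

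Hopenhayn, H. A., Prescott, E. C. (1992) Stochastic monotonicity and stationary distributions for dynamic economies. *Econometrica*, 60, 1387–1406.

Kamihigashi, T., Ma, Q., Stachurski, J. (2026) Monotone mixing and distribution dynamics. arXiv:2609.33900.

Kingman, J. F. C. (1962) Some inequalities for the queue GI/G/1. *Biometrika*, 49, 315–324.

Light, B. (2026) Invariant distributions in nonlinear Markov chains with aggregators: theory, computation, and applications.

Loury, G. C. (1981) Intergenerational transfers and the distribution of earnings. *Econometrica*, 49, 843–867.

Loynes, R. M. (1962) The stability of a queue with non-independent inter-arrival and service times. *Proceedings of the Cambridge Philosophical Society*, 58, 497–520.

Michau, J.-B., Ono, Y., Schlegl, M. (2023) The preference for wealth and inequality: towards a Piketty theory of wealth inequality. CESifo Working Paper 10824.

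Mookherjee, D., Napel, S. (2007) Intergenerational mobility and macroeconomic history dependence. *Journal of Economic Theory*, 137, 49–78.

Pasinetti, L. L. (1962) Rate of profit and income distribution in relation to the rate of economic growth. *Review of Economic Studies*, 29, 267–279.

Piketty, T. (1997) The dynamics of the wealth distribution and the interest rate with credit rationing. *Review of Economic Studies*, 64, 173–189.

Samuelson, P. A., Modigliani, F. (1966) The Pasinetti paradox in neoclassical and more general models. *Review of Economic Studies*, 33, 269–301.

Schlicht, E. (1975) A neoclassical theory of wealth distribution. *Jahrbücher für Nationalökonomie und Statistik*, 189, 78–96.

Stiglitz, J. E. (1969) Distribution of income and wealth among individuals. *Econometrica*, 37, 382–397.
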